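\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\depth}{depth}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tr}{\mathsf{T}}

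\begin{document}

\title{Frobenius is not rigid in dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a local complete intersection $R$ of characteristic $p>0$, a finitely generated module $M$ has finite projective dimension as soon as one module $\Tor^R_i(M,F^e_*R)$ with $i,e>0$ vanishes. Dao, Li and Miller showed that this rigidity of Frobenius fails over some Gorenstein rings of positive dimension, and they left open the cases of Artinian rings and of modules of finite length. We show that it fails in both cases, in every prime characteristic. For each finite set $\cE$ of positive integers we construct an Artinian Gorenstein ring $R$ and a module $M$ such that $\Tor_1^R(M,F^e_*R)$ vanishes exactly when $e\in\cE$, while $\Tor_2^R(M,F^e_*R)$ never vanishes. The vanishing of $\Tor_1$ is related to the principle of Datta and Olander that Frobenius is governed by thickenings along ideals $I$ with $I^{[p]}=0$. The same rings show that Frobenius pullback can shrink the length of a module over an Artinian ring by an arbitrarily large factor. Finally, over a Gorenstein isolated singularity of any given dimension $d\geq 3$, we find a module of finite length and infinite projective dimension whose first $d-2$ Tor modules vanish against every iterate of Frobenius.
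\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A module $N$ over a Noetherian local ring $(R,\m)$ is \emph{rigid} if, for all finitely generated $R$-modules $M$ and all $i>0$,
\[
\Tor^R_i(M,N)=0\quad\Longrightarrow\quad \Tor^R_{i+1}(M,N)=0 .
\]
The residue field is the basic example. When $R$ has prime characteristic $p$, the modules $F^e_*R$ obtained from $R$ by restricting scalars along the iterates of Frobenius imitate the residue field in many ways. For instance, $M$ has finite projective dimension if and only if $\Tor_i^R(M,F^e_*R)=0$ for all $i,e>0$, by theorems of Peskine--Szpiro \cite{PS} and Herzog \cite{Herzog}. Over a complete intersection, one value of $i$ and one value of $e$ are enough.

\begin{theorem}[\cite{AM}, see also \cite{Dutta03}]\label{thm:AM}
Let $R$ be a local complete intersection of characteristic $p>0$ and let $M$ be a finitely generated $R$-module. The following are equivalent:
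\begin{enumerate}[(a)]
\item $M$ has finite projective dimension.
\item $\Tor^R_i(M,F^e_*R)=0$ for some $i>0$ and some $e>0$.
\end{enumerate}
In particular, $F^e_*R$ is rigid for all $e>0$.
\end{theorem}

How much vanishing is needed over other rings is a main theme of Miller's survey \cite{Miller}. Koh and Lee \cite{KL} proved that $\depth R+1$ consecutive values of $i$ suffice once $e$ is large in terms of $R$; see \cite{DIM,FM,CSY} for extensions to other modules and coefficients. In positive depth a single value of $i$ need not suffice. Kantorovitz \cite{Kantorovitz} gave examples, and Dao, Li and Miller \cite{DLM} gave Gorenstein ones.

In depth zero the known results point the other way. If the socle of $R$ is not contained in $\m^{[p^e]}$, then a single vanishing forces $M$ to be free \cite[\S2.2]{Miller}. Thus over a given Artinian ring, all but finitely many of the modules $F^e_*R$ are rigid. Dao, Li and Miller singled out two cases in which no failure of rigidity was known \cite[end of \S3 and start of \S4]{DLM}. The second was raised again, for Gorenstein rings, in \cite{Li}.

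\begin{question}\label{q:DLM}
Let $R$ be a Noetherian local ring of characteristic $p>0$ and let $e>0$.
\begin{enumerate}[(a)]
\item Is $F^e_*R$ rigid when $\dim R=0$?
\item Is $F^e_*R$ rigid against modules $M$ of finite length?
\end{enumerate}
\end{question}

Both parts have a negative answer, for every $p$ and every $e$. For a non-free module over an Artinian local ring, the set of $e$ for which the first Tor module vanishes is finite, as we just recalled. Our main result says that there is no other restriction on this set.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:main-intro}
Let $k$ be an infinite field of characteristic $p>0$ and let $\cE$ be a finite set of positive integers. There exist an Artinian Gorenstein local $k$-algebra $R$ and a finitely generated $R$-module $M$ such that for all $e>0$:
\begin{enumerate}[(a)]
\item $\Tor_1^R(M,F^e_*R)=0$ if and only if $e\in\cE$.
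\item $\Tor_2^R(M,F^e_*R)\neq0$.
\end{enumerate}
\end{theorem}

\noindent When $\m^{[p^e]}=0$, the module $F^e_*R$ is a vector space over the residue field, so it is rigid for a trivial reason. For odd $p$ our examples can be chosen so that rigidity fails for \emph{every} other $e>0$; see Remark~\ref{rem:sharp}.

The problem is related to the work of Datta and Olander on formal lifting properties \cite{DO}. They replace square-zero ideals by \emph{b-nil} (bounded nil) ideals, the basic case being $I^{[p]}=0$. Frobenius lifts canonically across such an ideal. Conversely, Gabber's construction \cite{Gabber}, which adjoins $p$-th roots and is free on a box of monomials, supplies enough b-nil thickenings to detect properties of Frobenius. Datta and Olander apply these two facts to ring maps. Applied to modules, they turn the vanishing of $\Tor_1^R(M,F^e_*R)$ into a b-nil lifting property (Proposition~\ref{prop:lifting}). Our construction keeps a complex over an Artinian ring fixed, and varies a b-nil thickening of the ring until the homology of the Frobenius pullback cancels against the homology contributed by the ideal.

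Three ingredients make the cancellation possible. The first is that the generic three-term complex stays exact in low degrees after Frobenius pullback (Lemma~\ref{lem:generic}). The use of a universal complex is modelled on Heitmann's counterexample to the rigidity conjecture \cite{Heitmann}. The new difficulty here is that the test module cannot be chosen freely, since it must be the ring itself, acted on through Frobenius. The second ingredient is a property of boxes of monomials in many variables. For a power $q$ of $p$, multiplying a box by the $q$-th powers of the squarefree monomials produces exponentially more monomials than multiplying it by all products of $q-1$ of them (Lemmas~\ref{lem:box} and~\ref{lem:points}). The third is a general bilinear form, which uses this surplus to define the thickening (Proposition~\ref{prop:exact}).

Over a complete intersection of dimension $d$, every module $N$ of finite length satisfies
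\[
\ell(F^{e*}N)\geq p^{ed}\,\ell(N),
\]
with equality exactly when $N$ has finite projective dimension; see \cite[Theorem~1.9]{Dutta83} and \cite[Theorem~5.2.2]{Miller}. Dao, Li and Miller call $F^e_*R$ \emph{numerically rigid} if equality forces finite projective dimension. They found a Gorenstein ring of positive dimension for which this fails with $p=2$ and $e=1$ \cite[\S4]{DLM}. Corollary~\ref{cor:all-dim} gives Gorenstein examples for all $p$, $e$ and $d\geq0$. The inequality itself also fails in dimension zero, by as much as one likes.

\begin{theorem}[Theorem~\ref{thm:shrink}]
Let $p$ be a prime, $e>0$ an integer and $\varepsilon>0$. There exist an Artinian local ring $S$ of characteristic $p$ and a finitely generated $S$-module $N$ with $\ell(F^{e*}N)<\varepsilon\,\ell(N)$.
\end{theorem}

Theorem~\ref{thm:main-intro} already answers Question~\ref{q:DLM}(b), but with non-reduced rings and for finitely many $e$ at a time. In dimension at least three, neither restriction is needed. This last result is independent of the others and is much easier. It combines the Veronese rings used in \cite{DLM} with the pure resolutions of Eisenbud and Schreyer \cite{ES}.

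\begin{theorem}[Theorem~\ref{thm:veronese}]
For every prime $p$ and every $d\geq3$ there exist a $d$-dimensional Gorenstein local domain $R$ of characteristic $p$ with an isolated singularity, and an $R$-module $M$ of finite length, such that for all $e>0$,
\[
\Tor_i^R(M,F^e_*R)=0\ \text{ for }1\leq i\leq d-2,\qquad \Tor_{d-1}^R(M,F^e_*R)\neq0 .
\]
\end{theorem}

\section{Preliminaries}

All rings are commutative $\mathbf F_p$-algebras. The letter $u$ denotes a power $p^e$ with $e\geq 0$, so $u=1$ is allowed. We write $F^{e*}$ for extension of scalars along the $e$-th iterate of Frobenius. For an ideal $I$, the ideal $I^{[u]}$ is generated by the $u$-th powers of the elements of $I$. For a matrix $D$, the matrix $D^{[u]}$ is obtained by raising each entry to the $u$-th power, and $D^\tr$ is the transpose. If a module $M$ has a free resolution with matrices $\partial_i$, then $\Tor^R_\bullet(M,F^e_*R)$ is the homology of the complex with matrices $\partial_i^{[u]}$.

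\begin{definition}\label{def:pair}
A \emph{pair} over a ring $Q$ consists of an $s\times r$ matrix $A$ and an $r\times s'$ matrix $B$ with $AB=0$. For a $Q$-module $X$, let $\HH_u(A,B;X)$ be the homology of
\[
X^{s'}\xrightarrow{\ B^{[u]}\ }X^r\xrightarrow{\ A^{[u]}\ }X^s .
\]
We call $X$ \emph{$u$-exact} if both $\HH_u(A,B;X)$ and $\HH_u(B^\tr,A^\tr;X)$ vanish. If $Q$ and $X$ are graded and the entries of $A$ and $B$ have degree one, these homology modules inherit the grading of $X^r$, and we can speak of $u$-exactness in a given degree.
\end{definition}

The following observation is the heart of the lifting lemma in \cite{DO}.

\begin{lemma}\label{lem:lift}
Let $I$ be an ideal of a ring $R'$ with $I^{[u]}=0$. Then $\tau\colon R'/I\to R'$, $a+I\mapsto a^u$, is a ring homomorphism. For every pair $(A,B)$ over $R'/I$, the matrices $\tau(A),\tau(B)$ form a pair over $R'$ which reduces to $(A^{[u]},B^{[u]})$ modulo $I$.
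\end{lemma}

\begin{proof}
The $u$-th power map of $R'$ is a ring homomorphism that kills $I$.
\end{proof}

Say that an $R$-module $N$ \emph{lifts} along a surjection $R'\twoheadrightarrow R$ if there is a finitely presented $R'$-module $N'$ with $N'\otimes_{R'}R\cong N$ and $\Tor_1^{R'}(N',R)=0$. We call $N'$ a lift of $N$. The next proposition relates b-nil thickenings to our problem.

\begin{proposition}\label{prop:lifting}
Let $R$ be a Noetherian ring and $u=p^e$.
\begin{enumerate}[(a)]
\item If $M$ is finitely generated and $\Tor_1^R(M,F^e_*R)=0$, then $F^{e*}M$ lifts along every surjection $R'\twoheadrightarrow R$ whose kernel $I$ satisfies $I^{[u]}=0$.
\item Suppose $R=P/\mathfrak a$ with $P$ regular, and put $R'=P/\mathfrak a^{[u]}$. If $N'$ is a lift of an $R$-module along $R'\twoheadrightarrow R$, then $\Tor_1^{R'}(N',F^e_*R')=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
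(a) Let $A$ and $B$ be the first two matrices in a resolution of $M$ by finite free modules, and put $N'=\coker\tau(A)$. Then $N'\otimes_{R'}R\cong F^{e*}M$. The columns of $\tau(B)$ lie in $\ker\tau(A)$ by Lemma~\ref{lem:lift}. Hence $\Tor_1^{R'}(N',R)$ is a quotient of $\HH_u(A,B;R)=\Tor_1^R(M,F^e_*R)=0$.

(b) The $e$-th Frobenius of $R'$ factors as $R'\twoheadrightarrow R\xrightarrow{\tau}R'$. The map $\tau$ is a base change of the $e$-th Frobenius of $P$, which is flat by Kunz's theorem \cite{Kunz}. Therefore $\Tor_1^{R'}(N',F^e_*R')\cong\Tor_1^{R'}(N',R)\otimes_{R,\tau}R'=0$.
\end{proof}

For a module $X$ over a ring $S$, the trivial extension $S\ltimes X$ is the ring $S\oplus X$ in which $X$ is an ideal of square zero. We write $(-)^\vee$ for the dual of a vector space.

\begin{lemma}\label{lem:gor}
Let $S$ be a finite-dimensional local algebra over a field $k$, and let $(A,B)$ be a pair over $S$. Then $R=S\ltimes S^\vee$ is an Artinian Gorenstein local ring, and
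\[
\HH_u(A,B;R)\cong \HH_u(A,B;S)\oplus \HH_u(B^\tr,A^\tr;S)^\vee .
\]
\end{lemma}

\begin{proof}
The module $S^\vee$ is a canonical module of $S$, so $R$ is Gorenstein; see the proof of \cite[Theorem~3.3.6]{BH}. As an $S$-module, $R=S\oplus S^\vee$. The complex defining $\HH_u(A,B;S^\vee)$ is the $k$-dual of the one defining $\HH_u(B^\tr,A^\tr;S)$.
\end{proof}

\section{Artinian rings over which Frobenius is not rigid}\label{sec:construction}

In this section $k$ is an infinite field of characteristic $p$, and $\cE$ is a non-empty finite set of positive integers. Put
\[
U=\{1\}\cup\{p^e : e\in\cE\},\qquad q=\max U,\qquad \rho=3q,\qquad r=2\rho+1 .
\]
We also fix an integer $c\geq2$. The value $c=2$ is enough for the main theorem, and larger values are used in Theorem~\ref{thm:shrink}. Our goal is a graded Artinian $k$-algebra, with a pair of matrices of linear forms, that is $u$-exact for all $u\in U$.

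\subsection{The generic pair}

For $s\geq1$, let $A$ be an $s\times r$ matrix and $B$ an $r\times s$ matrix of indeterminates of degree one, and put
\[
Q(s)=k[A,B]/(\text{entries of }AB).
\]
This ring has a finer grading by $\mathbf N^s$, in which the $i$-th row of $A$ and the $i$-th column of $B$ have the $i$-th unit vector as their multidegree. For $\Lambda\subset\{1,\dots,s\}$, the components whose multidegree is supported in $\Lambda$ form a subring isomorphic to $Q(|\Lambda|)$. A multihomogeneous element of degree $j$ lies in such a subring with $|\Lambda|\leq j$.

The symmetric group acts on $Q(s)$ by permuting the indices $1,\dots,s$, and the torus $(k^\times)^s$ acts through the multigrading. We call the elements of the group they generate \emph{monomial automorphisms}. There is also an automorphism sending $(A,B)$ to $(B^\tr,A^\tr)$.

\begin{lemma}\label{lem:generic}
\leavevmode
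\begin{enumerate}[(a)]
\item If $s\leq\rho$, then $Q(s)$ is a complete intersection of positive dimension, and the ideal of $s\times s$ minors of $B$ has height at least $2$.
\item If $s\geq\rho$, then $Q(s)$ is $u$-exact in degrees less than $2q$, for every power $u$ of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $k$ is algebraically closed. The $r\times s$ matrices $B$ of rank $j$ form a variety of dimension $j(r+s-j)$. For each of them, the solutions $A$ of $AB=0$ form a vector space of dimension $s(r-j)$. So the locus in $\operatorname{Spec}Q(s)$ where $B$ has rank $j$ has dimension $sr+j(r-j)$. Since $r\geq2s+1$, this increases with $j\leq s$. It equals $2rs-s^2$ for $j=s$, and it is smaller by $r-2s+1\geq2$ for $j=s-1$. As $Q(s)$ is defined by $s^2$ equations in $2rs$ variables, both claims follow.

(b) By symmetry it is enough to treat the pair $(A,B)$. Let $y\in Q(s)_j^r$ with $j<2q$ and $A^{[u]}y=0$. All entries in one row of $A^{[u]}$ have the same multidegree. We may therefore assume that all coordinates of $y$ are multihomogeneous of the same multidegree. After permuting the indices, they lie in the subring $Q'=Q(2q)$. Let $B'$ consist of the first $2q$ columns of $B$, and let $N=\coker B'$, a module over $Q'$.

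Let $\alpha$ be row number $2q+1$ of $A$. The equation $\alpha^{[u]}y=0$ holds in the subring $Q(2q+1)$. Setting the last column of $B$ to zero, we find that it holds in
\[
Q'[\alpha]/(\text{entries of }\alpha B')=\Sym_{Q'}(N).
\]
Writing $u=p^e$, this says that the class of $y$ is in the kernel of the natural map
\[
\pi\colon\coker (B')^{[u]}=F^{e*}N\longrightarrow\Sym^u_{Q'}(N),\qquad 1\otimes x\longmapsto x^u .
\]
It remains to show that $\pi$ is injective.

Let $\mathfrak p$ be a prime of $Q'$ of height at most one. By (a), $B'$ and hence $(B')^{[u]}$ are split injective at $\mathfrak p$. In particular $N_{\mathfrak p}$ is free, so $\pi_{\mathfrak p}$ is injective. Since $Q'$ is Cohen--Macaulay, it also follows that $(B')^{[u]}$ is injective. Thus $F^{e*}N$ has projective dimension at most one. By the Auslander--Buchsbaum formula, its associated primes have height at most one. Hence $\ker\pi$ has no associated primes, and is zero.
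\end{proof}

From now on $\Gamma=Q(\rho)$, and $(A_0,B_0)$ denotes its generic pair. By Lemma~\ref{lem:generic}(a) and because $k$ is infinite, we can fix a non-zerodivisor $w\in\Gamma_1$. The same lemma shows that $B_0^{[u]}\neq0$ for all $u$.

\subsection{Boxes of monomials}

Call a power $v$ of $p$ \emph{excluded} if $v<q$ and $v\notin U$. Using intervals of integers, put
\[
\mu=3q^2,\qquad \Delta=\bigcup_{v\text{ excluded}}\{3qv,\ 3qv+v\},\qquad \Sigma_0=[0,\mu]\setminus\Delta,\qquad \Sigma_i=[0,\mu+i]\quad(i\geq1).
\]
Every element of $\Delta$ lies strictly between $q$ and $\mu-q$. The integers in $[1,q]$ that are differences of two elements of $\Delta$ are exactly the excluded powers. The only purpose of $\Delta$ is to prevent vanishing for $e\notin\cE$, and it is empty when $\cE$ is an interval starting at $1$.

Let $n\geq1$ be an integer, to be chosen shortly. Let $Z_i\subset k[t_1,\dots,t_n]$ be the span of the monomials all of whose exponents lie in $\Sigma_i$. Let $\cZ$ be the set of the $2^n$ squarefree monomials, including $1$. Then $zZ_i\subset Z_{i+1}$ for all $z\in\cZ$. In particular, $Z_i\subset Z_{i+1}$.

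\begin{lemma}\label{lem:box}
If $u\in U$ and $i\geq0$, then $\sum_{z\in\cZ}z^uZ_i=Z_{i+u}$. If $v$ is excluded, then $\sum_{z\in\cZ}z^vZ_0\neq Z_v$.
\end{lemma}

\begin{proof}
The space $\sum_zz^uZ_i$ is spanned by the monomials with all exponents in $\Sigma_i\cup(\Sigma_i+u)$. For $i\geq1$ this set is clearly $\Sigma_{i+u}$. For $i=0$, let $a\in\Sigma_u\setminus\Sigma_0$. If $a>\mu$, then $\mu-q<a-u\leq\mu$, so $a-u\in\Sigma_0$. If $a\in\Delta$, then $a-u\geq0$, and $a-u\notin\Delta$ because $u$ is not excluded. This proves the first claim. For the second, note that $3qv+v$ lies in $\Sigma_v$ but not in $\Sigma_0\cup(\Sigma_0+v)$.
\end{proof}

Put $L=c\dim_k\Gamma_{2q-1}$ and $\delta=\dim_kZ_{q-1}$. The number $L$ does not depend on $n$, whereas
\[
\frac{\dim_kZ_q}{\dim_kZ_{q-1}}=\left(\frac{\mu+q+1}{\mu+q}\right)^{n}.
\]
We fix $n$ so large that $\dim_kZ_q\geq L\delta$.

\begin{lemma}\label{lem:points}
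There are linear functionals $\lambda_1,\dots,\lambda_L$ on $k[t_1,\dots,t_n]$ with the following property. If $f_1,\dots,f_L\in Z_{q-1}$ and $\sum_l\lambda_l(f_lg)=0$ for all $g\in Z_q$, then $f_1=\dots=f_L=0$.
\end{lemma}

\begin{proof}
Let $V$ be a finite-dimensional space of polynomials and let $a\leq\dim_kV$. Since $k$ is infinite, evaluations at points of $k^n$ span $V^\vee$. So the $a$-tuples of points for which evaluation $V\to k^a$ is surjective form a non-empty Zariski open set. We can therefore choose disjoint sets $\Pi_1,\dots,\Pi_L\subset k^n$, each of $\delta$ points, such that every map $Z_{q-1}\to k^{\Pi_l}$ is bijective and $Z_q\to k^{\Pi_1\cup\dots\cup\Pi_L}$ is surjective.

Put $\lambda_l(f)=\sum_{\xi\in\Pi_l}f(\xi)$. Given $\xi\in\Pi_l$, take $g\in Z_q$ that is $1$ at $\xi$ and $0$ at all the other chosen points. The hypothesis then gives $f_l(\xi)=0$. Thus $f_l$ vanishes on $\Pi_l$, and so $f_l=0$.
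\end{proof}

\subsection{A module with many bilinear forms}

Put $s=2^n\rho$ and $Q=Q(s)$, with generic pair $(A,B)$. Index the rows of $A$ and the columns of $B$ by $\cZ\times\{1,\dots,\rho\}$. There is a $k$-algebra map
\[
\theta\colon Q\longrightarrow\Gamma[t_1,\dots,t_n]
\]
sending row $(z,a)$ of $A$ to $z$ times row $a$ of $A_0$, and column $(z,a)$ of $B$ to $z$ times column $a$ of $B_0$. It maps the subring belonging to the indices $(1,1),\dots,(1,\rho)$ isomorphically onto $\Gamma$. Through $\theta$, the subspace
\[
G=\bigoplus_{i\geq0}\Gamma_i\otimes_kZ_i\subset\Gamma[t_1,\dots,t_n]
\]
is a graded $Q$-module with finite-dimensional components $G_i=\Gamma_i\otimes_kZ_i$. For a monomial automorphism $\sigma$ of $Q$, let $G^\sigma$ be the space $G$ with $Q$ acting through $\theta\circ\sigma$.

Let $X$ and $X'$ be graded $Q$-modules. A \emph{form of degree $j$} on $X\times X'$ is a $k$-bilinear map $\beta\colon X\times X'\to k$ that satisfies $\beta(fx,x')=\beta(x,fx')$ for $f\in Q$, and that vanishes on $X_a\times X'_b$ unless $a+b=j$. If one argument of $\beta$ is a vector of elements, we apply $\beta$ to each coordinate.

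\begin{proposition}\label{prop:module}
There is a graded $Q$-module $W=G^{\sigma_1}\oplus\dots\oplus G^{\sigma_m}$, with $\sigma_1=\mathrm{id}$ and $m\geq\dim_kQ_{<2q}$, that has the following properties:
\begin{enumerate}[(a)]
\item $W$ is $u$-exact in degrees less than $q$ for all $u\in U$. If $v$ is excluded, then $\HH_v(A,B;W)_v\neq0$.
\item There are forms $\beta_1,\dots,\beta_c$ of degree $2q-1$ on $W\times W$ such that for all $D\in\{A,B^\tr\}$, $u\in U$, $i<q$ and $y_1,\dots,y_c\in W_i^r$,
\[
\sum_{b=1}^c\beta_b(D^{[u]}y_b,h)=0\text{ for all }h\in W\quad\Longrightarrow\quad D^{[u]}y_1=\dots=D^{[u]}y_c=0 .
\]
\item There is a linear functional $\chi$ on $W$, zero outside degree $3q-1$, such that $\chi(fW)\neq0$ for every non-zero $f\in Q_j$ with $j<3q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (a) and (b) with $G$ in place of $W$.

For (a), let $i<q$ and let $u$ be any power of $p$. By Lemma~\ref{lem:generic}(b) applied to $\Gamma$, the kernel of $A^{[u]}$ on $G_i^r$ is
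\[
\ker\bigl(A_0^{[u]}\text{ on }\Gamma_i^r\bigr)\otimes_kZ_i=\bigl(B_0^{[u]}\Gamma_{i-u}^\rho\bigr)\otimes_kZ_i .
\]
This is zero if $i<u$. If $i\geq u$, the image of $B^{[u]}$ in $G_i^r$ is
\begin{equation}\label{eq:image}
\bigl(B_0^{[u]}\Gamma_{i-u}^\rho\bigr)\otimes_k\sum_{z\in\cZ}z^uZ_{i-u}.
\end{equation}
By Lemma~\ref{lem:box}, the two spaces agree when $u\in U$, and they differ when $u=i$ is excluded. The same computation applies to $(B^\tr,A^\tr)$.

For (b), choose a basis of $\Gamma_{2q-1}^\vee$, and extend each basis element $\gamma$ by zero to the other components of $\Gamma$. Relabel the $L$ functionals of Lemma~\ref{lem:points} as $\lambda_{b,\gamma}$, where $1\leq b\leq c$ and $\gamma$ runs through this basis. Using the product in $\Gamma[t_1,\dots,t_n]$, define
\[
\beta_b(h',h)=\sum_\gamma(\gamma\otimes\lambda_{b,\gamma})(h'h).
\]
These are forms of degree $2q-1$ on $G\times G$. Suppose that $y_1,\dots,y_c\in G_i^r$ satisfy the hypothesis in (b). Let $D_0$ be $A_0$ or $B_0^\tr$, according as $D$ is $A$ or $B^\tr$, and let $\alpha$ be a row of $D_0$. Put $j=2q-1-i-u$, which is non-negative, and put
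\[
f_{b,\gamma}=(\gamma\otimes\mathrm{id})\bigl(w^j\alpha^{[u]}y_b\bigr)\in Z_i\subset Z_{q-1}.
\]
For each $z\in\cZ$, the vector $z\alpha$ is a row of $\theta(D)$. Apply the hypothesis to this row and to $h=w^j\otimes g$ with $g\in Z_j$. We get
\[
\sum_{b,\gamma}\lambda_{b,\gamma}(f_{b,\gamma}\,z^ug)=0 .
\]
By Lemma~\ref{lem:box}, the elements $z^ug$ span $Z_{2q-1-i}$, which contains $Z_q$. So all $f_{b,\gamma}$ vanish by Lemma~\ref{lem:points}. This means that $w^j\alpha^{[u]}y_b=0$, and hence $\alpha^{[u]}y_b=0$, for all $b$. Since $\alpha$ was arbitrary, $D^{[u]}y_b=0$.

A monomial automorphism only permutes and rescales the rows of $A$ and the columns of $B$. Hence (a) and (b) hold for each $G^\sigma$, with the same forms. Taking orthogonal sums of the forms, we see that they hold for every non-zero finite direct sum of such modules.

It remains to arrange (c). Fix $j<3q$, and let $K\subset Q_j$ be the intersection of the kernels of all the maps $\theta\circ\sigma$. It is stable under monomial automorphisms. As $k$ is infinite, $K$ is spanned by multihomogeneous elements. Such an element involves at most $j<\rho$ indices, so a permutation moves it into the subring on which $\theta$ is injective. Thus $K=0$.

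Now let $0\neq f\in Q_j$. By the previous paragraph there is $\sigma$ such that $\theta(\sigma(f))\,w^{3q-1-j}$ is a non-zero element of $G_{3q-1}$. So there is a functional $\psi$ on $G^\sigma$, zero outside degree $3q-1$, with $\psi(fG^\sigma)\neq0$. In other words, the subspaces $\{f\in Q_j:\psi(fG^\sigma)=0\}$ intersect in zero as $(\sigma,\psi)$ varies. Since $Q_{<3q}$ is finite-dimensional, finitely many choices $(\sigma_l,\psi_l)$ achieve this for all $j<3q$ at once. We may add further choices so that $\sigma_1=\mathrm{id}$ and $m\geq\dim_kQ_{<2q}$. Then $W=\bigoplus_lG^{\sigma_l}$ and $\chi=\sum_l\psi_l$ satisfy (c).
\end{proof}

\subsection{A general b-nil thickening}

With $W$ as in Proposition~\ref{prop:module}, put
\[
T=Q\ltimes W(-q),\qquad Y=W^c .
\]
Thus $T$ is a graded $Q$-algebra with $T_j=Q_j\oplus W_{j-q}$, and $Y$ is a graded $Q$-module. Let $u\in U$. By Lemma~\ref{lem:generic}(b) and Proposition~\ref{prop:module}(a), $T$ is $u$-exact in degrees less than $2q$, and $Y$ is $u$-exact in degrees less than $q$. We will attach the dual of $Y_{<q}$ on top of $T/T_{\geq2q}$.

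\begin{lemma}\label{lem:form}
There is a form $\phi$ of degree $3q-1$ on $T\times Y$ such that for all $D\in\{A,B^\tr\}$ and $u\in U$:
\begin{enumerate}[(a)]
\item If $i<q$, $y\in Y_i^r$ and $\phi(T,D^{[u]}y)=0$, then $D^{[u]}y=0$.
\item If $j<2q$, $x\in T_j^r$ and $\phi(D^{[u]}x,Y)=0$, then $D^{[u]}x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms of degree $3q-1$ make up a finite-dimensional vector space. Conditions (a) and (b) ask for the injectivity of finitely many linear maps
\[
D^{[u]}Y_i^r\longrightarrow(T^s_{3q-1-i-u})^\vee,\qquad D^{[u]}T_j^r\longrightarrow(Y^s_{3q-1-j-u})^\vee .
\]
The sources and targets are finite-dimensional and do not depend on $\phi$, and the maps depend linearly on $\phi$. So (a) and (b) are Zariski open conditions. As $k$ is infinite, it is enough to satisfy them separately.

Write elements of $T$ as $(f,h)$ with $f\in Q$ and $h\in W$. The form
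\[
\phi\bigl((f,h),(y_1,\dots,y_c)\bigr)=\sum_{b=1}^c\beta_b(y_b,h)
\]
satisfies (a), by Proposition~\ref{prop:module}(b). For (b), take
\[
\phi\bigl((f,h),(y_1,\dots,y_c)\bigr)=\chi(fy_1)+\beta_1(h,y_2).
\]
Let $x=(f,h)$ with $f\in Q_j^r$ and $h\in W_{j-q}^r$, where $j<2q$, and suppose that $\phi(D^{[u]}x,Y)=0$. The entries of $D^{[u]}f$ have degree $j+u<3q$. Varying $y_1$ therefore gives $D^{[u]}f=0$, by Proposition~\ref{prop:module}(c). Varying $y_2$ gives $D^{[u]}h=0$, by Proposition~\ref{prop:module}(b) applied to the vectors $h,0,\dots,0$.
\end{proof}

Fix such a form $\phi$, and put
\[
J=\bigoplus_{j\geq2q}\{x\in T_j:\phi(x,Y)=0\}.
\]
This is a $Q$-submodule of $T$. It contains $T_{\geq3q}$, because $Y$ is zero in negative degrees. The ideal $W(-q)$ of $T$ lies in degrees at least $q$, so it multiplies $J$ into $T_{\geq3q}$. Hence $J$ is an ideal, and
\[
S=T/J
\]
is a graded Artinian local $k$-algebra. We have $S_j=T_j$ for $j<2q$ and $S_j=0$ for $j\geq3q$. So $S$ is a thickening of the ring $T/T_{\geq2q}$, which does not depend on $\phi$, by an ideal killed by Frobenius. We keep the names $A$ and $B$ for the images of these matrices over $S$.

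For vectors $x$ and $y$ of the same length, with coordinates in $T$ and $Y$ respectively, write $\langle x,y\rangle=\sum_a\phi(x_a,y_a)$. Then $\langle Cx,y\rangle=\langle x,C^\tr y\rangle$ for every matrix $C$ over $Q$ and all vectors of the appropriate lengths.

\begin{proposition}\label{prop:exact}
The ring $S$ is $u$-exact for all $u\in U$.
\end{proposition}

\begin{proof}
We treat the pair $(A,B)$. Exchanging $A$ with $B^\tr$ throughout gives the proof for $(B^\tr,A^\tr)$. Let $x\in T_j^r$ represent a cycle, where $j<3q$. Then $A^{[u]}x\in J^s$, so
\begin{equation}\label{eq:cycle}
\phi(A^{[u]}x,Y)=0 .
\end{equation}

Suppose that $j<2q$. By \eqref{eq:cycle} and Lemma~\ref{lem:form}(b), $A^{[u]}x=0$ in $T^s$. As $T$ is $u$-exact in degree $j$, the vector $x$ is a boundary.

Suppose that $2q\leq j<3q$, and put $i=3q-1-j$, so that $0\leq i<q$. By \eqref{eq:cycle}, the functional $\langle x,-\rangle$ on $Y_i^r$ vanishes on the image of $(A^\tr)^{[u]}$. This image is the kernel of $(B^\tr)^{[u]}$, because $Y$ is $u$-exact in degree $i$. The functional therefore descends to
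\[
V=(B^\tr)^{[u]}Y_i^r\subset Y^s_{i+u}.
\]
By Lemma~\ref{lem:form}(a), the map $V\to(T^s_{j-u})^\vee$ given by $\phi$ is injective. Dually, $T^s_{j-u}\to V^\vee$ is surjective. So there is $x'\in T^s_{j-u}$ such that for all $y\in Y_i^r$,
\[
\langle x,y\rangle=\langle x',(B^\tr)^{[u]}y\rangle=\langle B^{[u]}x',y\rangle .
\]
Since $j\geq2q$, this means that $x-B^{[u]}x'\in J^r$. Thus $x$ is a boundary over $S$.
\end{proof}

\subsection{The failure of rigidity}

We now have everything needed for the main result.

\begin{theorem}\label{thm:main}
Let $k$ be an infinite field of characteristic $p>0$ and let $\cE$ be a finite set of positive integers. There exist an Artinian Gorenstein local $k$-algebra $(R,\m)$ and a finitely generated $R$-module $M$ such that for all $e>0$:
\begin{enumerate}[(a)]
\item $\Tor_1^R(M,F^e_*R)=0$ if and only if $e\in\cE$.
\item $\Tor_2^R(M,F^e_*R)\neq0$.
\end{enumerate}
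\end{theorem}

\begin{proof}
If $\cE$ is empty, take $R=k[x]/(x^2)$ and $M=k$. Otherwise, let $S$ be the ring constructed above, and put
\[
R=S\ltimes S^\vee,\qquad M=\coker(A\colon R^r\to R^s).
\]
By Lemma~\ref{lem:gor} and Proposition~\ref{prop:exact}, $R$ is Gorenstein and $\HH_u(A,B;R)=0$ for all $u\in U$. Since $1\in U$, the module $M$ has a free resolution
\[
\cdots\xrightarrow{\ C\ }R^s\xrightarrow{\ B\ }R^r\xrightarrow{\ A\ }R^s .
\]
Let $e>0$ and $u=p^e$. Then $\Tor_1^R(M,F^e_*R)=\HH_u(A,B;R)$, and this vanishes if $e\in\cE$.

For the non-vanishing statements, regard $G$ as the first summand of $W$. Then $Z_0=G_0$ is a subspace of $S_q$. Let $\eta\in S_q$ be the element corresponding to $1\in Z_0$.

Assume that $e\notin\cE$. By Lemma~\ref{lem:gor}, it is enough to show that $\HH_u(A,B;S)\neq0$. If $u<q$, then $u$ is excluded, so Proposition~\ref{prop:module}(a) gives a cycle in $T^r_{q+u}$ that is not a boundary. It is not a boundary over $S$ either, because $S$ and $T$ agree in degrees less than $2q$. If $u>q$, then $u\geq2q$, and $(\eta,0,\dots,0)$ is a cycle because $S_{\geq3q}=0$. It is not a boundary, since its degree is less than $u$. This proves (a).

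For (b), we first note that $C$ has entries in $\m$. Indeed, suppose that $Bx=0$ with $x\in R^s$, and let $x_0\in k^s$ be the residue of $x$. Projecting to $S$ and taking the component of degree one gives $Bx_0=0$ in $Q_1^r$, so $x_0=0$. Consequently the image of $C^{[u]}$ lies in $\m^{[u]}R^s$.

Next, $\m=Q_{\geq1}R+I$, where $I$ is generated by the image of $W$ and by $S^\vee$. These generators have square zero, so $I^{[p]}=0$ and $\m^{[u]}\subset Q_{\geq1}R$. The component of degree $q$ of $Q_{\geq1}S$ is $Q_q$, which does not contain $\eta$. Hence $\eta\notin\m^{[u]}$.

It is therefore enough to find a vector in the kernel of $B^{[u]}$ that has $\eta$ as a coordinate. If $u>q$, the vector $(\eta,0,\dots,0)$ will do. If $u\leq q$, then $t_1^u\in Z_0$. Take the vector in $G_0^s$ with $1$ in position $(t_1,1)$, with $-t_1^u$ in position $(1,1)$, and with zeros elsewhere. It is killed by $B^{[u]}$, because column $(t_1,1)$ of $\theta(B)$ is $t_1$ times column $(1,1)$.
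\end{proof}

\begin{remark}\label{rem:sharp}
The proof shows that for $u\geq p$ the ideal $\m^{[u]}$ is generated by $u$-th powers of elements of $Q_1$. It is therefore zero once $u\geq3q$. If $p$ is odd and $\cE=\{1,\dots,e_0\}$, we conclude that for $e>0$,
\[
\Tor_1^R(M,F^e_*R)=0\quad\Longleftrightarrow\quad \m^{[p^e]}\neq0\quad\Longleftrightarrow\quad e\leq e_0 .
\]
\end{remark}

\begin{remark}
Let $R$ and $M$ be as in Theorem~\ref{thm:main}, and let $e\in\cE$.
\begin{enumerate}[(a)]
\item Every finitely generated $R$-module embeds in a finite free module. Replacing $M$ by its cosyzygies, we see that rigidity fails in any prescribed homological degree $i>0$.
\item By duality, $\Ext^1_R(F^e_*R,M^\vee)=0$ and $\Ext^2_R(F^e_*R,M^\vee)\neq0$. So a single vanishing of Ext against Frobenius does not detect injectivity.
\item By Proposition~\ref{prop:lifting}(a), $F^{e*}M$ lifts along every thickening of $R$ by an ideal $I$ with $I^{[p^e]}=0$. It is not free, since it is presented by the non-zero matrix $A^{[p^e]}$, which has entries in $\m$.
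\end{enumerate}
\end{remark}

\section{Frobenius pullbacks of modules of finite length}

\subsection{Lengths of Frobenius pullbacks}

Theorem~\ref{thm:main} extends to every dimension. It also shows that numerical rigidity fails for all $p$ and $e$.

\begin{corollary}\label{cor:all-dim}
Let $p$ be a prime, $d\geq0$ an integer and $\cE$ a finite set of positive integers. There exist a $d$-dimensional Gorenstein local ring $R'$ of characteristic $p$, and $R'$-modules $M$ and $N$ of finite length and infinite projective dimension, such that for $e>0$ the following are equivalent:
\begin{enumerate}[(a)]
\item $e\in\cE$.
\item $\Tor_1^{R'}(M,F^e_*R')=0$.
\item $\ell(F^{e*}N)=p^{ed}\,\ell(N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $R$ and $M$ from Theorem~\ref{thm:main}, with a resolution of $M$ beginning $R^s\xrightarrow{B}R^r\xrightarrow{A}R^s$. Put $N=M\oplus\coker B$. For $u=p^e$ with $e\geq0$, additivity of length gives
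\[
\ell(F^{e*}N)=\ell(\coker A^{[u]})+\ell(\coker B^{[u]})=s\,\ell(R)+\ell(\HH_u(A,B;R)).
\]
Comparing with $e=0$ proves the equivalence when $d=0$.

In general, put $R'=R[[x_1,\dots,x_d]]$, and let the $x_i$ act as zero on $M$ and $N$. For a finitely generated $R$-module $X$, the tensor product of an $R$-free resolution with the Koszul complex on $x_1,\dots,x_d$ is an $R'$-free resolution. So for all $i\geq0$,
\[
\Tor_i^{R'}(X,F^e_*R')\cong\Tor_i^R(X,F^e_*R)\otimes_kk[x_1,\dots,x_d]/(x_1^u,\dots,x_d^u).
\]
The equivalence follows. Moreover $\Tor_2^{R'}(M,F_*R')\neq0$, so $M$ and $N$ have infinite projective dimension by \cite{PS}.
\end{proof}

We now use the freedom in the parameter $c$ of Section~\ref{sec:construction}. It makes the ideal $S_{\geq2q}$ much longer than the rest of the ring, and this ideal is killed by the entries of $A^{[q]}$.

\begin{theorem}\label{thm:shrink}
Let $p$ be a prime, $e>0$ an integer and $\varepsilon>0$. There exist an Artinian local ring $S$ of characteristic $p$ and a finitely generated $S$-module $N$ with $\ell(F^{e*}N)<\varepsilon\,\ell(N)$.
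\end{theorem}

\begin{proof}
Let $S$ be the ring of Section~\ref{sec:construction} for $\cE=\{e\}$ and some $c\geq2$, so that $q=p^e$. Put $N=\coker(B\colon S^s\to S^r)$. By Proposition~\ref{prop:exact}, $N\cong\im A$ and $F^{e*}N\cong\im A^{[q]}$. Recall that $\delta=\dim_kZ_{q-1}$, and that $W$ has $m\geq\dim_kQ_{<2q}$ summands. Since $A^{[q]}$ kills $S^r_{\geq2q}$,
\[
\ell(F^{e*}N)\leq r\,(\dim_kQ_{<2q}+\dim_kW_{<q})\leq r\,m\,\delta\,(1+\dim_k\Gamma_{<q}).
\]

To bound $\ell(N)$ from below, we first check that $\phi$ embeds $Y_{q-1}$ in $T_{2q}^\vee$. Suppose that $y_0\in Y_{q-1}$ and $\phi(T,y_0)=0$, and put $y=(y_0,0,\dots,0)\in Y^r_{q-1}$. Then $\phi(T,A^{[q]}y)=0$, so $A^{[q]}y=0$ by Lemma~\ref{lem:form}(a). Now $Y$ is $q$-exact in degree $q-1$, and there are no non-zero boundaries in that degree. Hence $y=0$.

It follows that the bilinear form $(x,y')\mapsto\langle Ax,y'\rangle=\langle x,A^\tr y'\rangle$ on $T^r_{2q}\times Y^s_{q-2}$ has rank $\dim_kA^\tr Y^s_{q-2}$. This form depends on $x$ only through the image of $Ax$ in $S^s$. Therefore $\ell(N)\geq\dim_kA^\tr Y^s_{q-2}$. As in \eqref{eq:image}, each of the $cm$ summands of $Y$ contributes the space $(A_0^\tr\Gamma^\rho_{q-2})\otimes_kZ_{q-1}$. Its dimension is at least $\delta$, because $w^{q-2}A_0\neq0$. Thus $\ell(N)\geq cm\delta$, and
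\[
\frac{\ell(F^{e*}N)}{\ell(N)}\leq\frac{r\,(1+\dim_k\Gamma_{<q})}{c}.
\]
The numerator on the right depends only on $q$, so a large $c$ gives the result.
\end{proof}

\subsection{Vanishing for all iterates of Frobenius}

We need the following existence theorem.

\begin{theorem}[{\cite[Theorem~0.1]{ES}}]\label{thm:ES}
Let $k$ be a field, $P=k[x_1,\dots,x_d]$, and let $a_0<a_1<\dots<a_d$ be integers. There is a non-zero graded $P$-module of finite length whose minimal free resolution has the form
\[
0\to P(-a_d)^{b_d}\xrightarrow{\ \partial_d\ }\cdots\xrightarrow{\ \partial_2\ }P(-a_1)^{b_1}\xrightarrow{\ \partial_1\ }P(-a_0)^{b_0},
\]
with all $b_i>0$.
\end{theorem}

\begin{theorem}\label{thm:veronese}
Let $k$ be a field of characteristic $p>0$ and let $d\geq3$. Let $R$ be the localization of the $d$-th Veronese subring of $k[x_1,\dots,x_d]$ at its homogeneous maximal ideal. There is an $R$-module $M$ of finite length such that for all $e>0$,
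\[
\Tor_i^R(M,F^e_*R)=0\ \text{ for }1\leq i\leq d-2,\qquad \Tor_{d-1}^R(M,F^e_*R)\neq0 .
\]
In particular, $M$ has infinite projective dimension.
\end{theorem}

The ring $R$ is a Gorenstein domain of dimension $d$ with an isolated singularity; see \cite[\S3]{DLM}.

\begin{proof}
All modules in the proof are graded, so we may work with the Veronese ring itself, which we also call $R$. For a graded $P$-module $X$ and an integer $a$, let $X_{(a)}$ be the sum of the components $X_j$ with $j\equiv a\pmod d$. This defines an exact functor to $R$-modules, and $R=P_{(0)}$.

Let $X$ be the module given by Theorem~\ref{thm:ES} for
\[
(a_0,\dots,a_d)=(0,\ d,\ 2d,\ \dots,\ (d-1)d,\ d^2-1),
\]
and put $M=X_{(0)}$. The matrices $\partial_1,\dots,\partial_{d-1}$ have entries in $R$, and the entries of $\partial_d$ have degree $d-1$. Applying $(-)_{(0)}$ to the resolution of $X$ gives an exact sequence
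\[
0\to P_{(1)}^{b_d}\xrightarrow{\ \partial_d\ }R^{b_{d-1}}\xrightarrow{\ \partial_{d-1}\ }\cdots\xrightarrow{\ \partial_1\ }R^{b_0}\to M\to0 .
\]
The $R$-module $P_{(1)}$ is generated by $x_1,\dots,x_d$. So $M$ has a free resolution whose first $d$ matrices are $\partial_1,\dots,\partial_{d-1}$ and the block matrix $(x_1\partial_d\mid\dots\mid x_d\partial_d)$.

Let $u=p^e$. The Frobenius of $P$ is flat, so the matrices $\partial_i^{[u]}$ again define an acyclic complex of graded free $P$-modules. Applying $(-)_{(0)}$ to it gives an exact sequence
\[
0\to P_{(u)}^{b_d}\xrightarrow{\ \partial_d^{[u]}\ }R^{b_{d-1}}\xrightarrow{\ \partial_{d-1}^{[u]}\ }\cdots\xrightarrow{\ \partial_1^{[u]}\ }R^{b_0}.
\]
Thus $\Tor_i^R(M,F^e_*R)=0$ for $1\leq i\leq d-2$, and
\[
\Tor_{d-1}^R(M,F^e_*R)\cong\Bigl(P_{(u)}\Big/\sum_{l=1}^dx_l^uR\Bigr)^{b_d}=\bigl(P/(x_1^u,\dots,x_d^u)\bigr)_{(u)}^{b_d}.
\]
The ring $P/(x_1^u,\dots,x_d^u)$ is non-zero in each of the degrees $0,1,\dots,d(u-1)$. These cover all residues modulo $d$, so the displayed module is non-zero. The last assertion follows from \cite{PS}.
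\end{proof}

\begin{remark}
Over a Cohen--Macaulay local ring of dimension $d>0$, and for large $e$, Koh and Lee showed that $d$ consecutive vanishings force finite projective dimension \cite[Proposition~2.6]{KL}. Theorem~\ref{thm:veronese} shows that this number cannot be lowered by more than one, even for modules of finite length over Gorenstein isolated singularities.
\end{remark}

\section{Acknowledgements}

Several ideas used here are borrowed. Lemma~\ref{lem:lift} and the b-nil terminology come from \cite{DO}, where the notion is credited to Morrow and the construction by $p$-th roots to Gabber. Proposition~\ref{prop:lifting} is a direct translation of the b-nil point of view to modules. Building a finite length module on which a universal complex is exact in one spot is the strategy of \cite{Heitmann}. Defining an Artinian algebra by a general linear functional goes back to Macaulay's inverse systems and to the compressed algebras of Iarrobino \cite{Iarrobino}. Passing to $n$-fold products, to turn a ratio slightly larger than one into a large ratio, is the tensor power trick familiar from the theory of sumsets.

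\section{Future work}

Our Artinian examples have one vanishing Tor module followed by a non-vanishing one. We do not know whether there is an Artinian local ring $R$ with a non-free finitely generated module $M$ such that
\[
\Tor_1^R(M,F_*R)=\Tor_2^R(M,F_*R)=0 .
\]
The method of Section~\ref{sec:construction} does not decide this. It gains room by enlarging the two outer terms of a three-term complex, and the relations among the added columns are exactly what produces the class in $\Tor_2$. The rings we construct also have very large embedding dimension, and it would be useful to have examples small enough for machine computation.

\end{document}
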